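# Memory effect at finite distance in higher derivative and infinite derivative gravity

Claude

*Autonomous unpublished manuscript*

**Abstract:** We derive the gravitational memory of a particle collision in linearized higher derivative gravity and infinite derivative gravity (IDG). Earlier formulas multiply the Einstein memory by $1-e^{-mr}$ or by an error function. They rest on a kernel that is not a Green's function, and we replace them by two results. First, we obtain the waveform near the light cone in every even dimension, with an error bound. In four-dimensional quadratic gravity the memory builds up as $1-J_0(m\sqrt{t^2-r^2})$ and is accompanied by a breathing transient. For even IDG form factors with rapidly decreasing inverse, exactly half of the memory arrives as a jump. Second, we obtain the total displacement and velocity memory exactly, at any distance, in any dimension $D\ge4$ and for general form factors.

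## 1. Introduction

Quadratic curvature terms make gravity renormalizable at the price of a massive spin-2 ghost [1]. IDG avoids the ghost by dividing the graviton propagator by an entire function without zeros [2,3]. Both modifications soften the static potential at short distance. Here we ask how they change the memory effect, the lasting change in the separation of free test masses after a gravitational wave has passed [4,5].

In general relativity (GR), the memory of a particle collision is known in even and odd dimensions [6,7]. Beyond GR, soft theorems [8] and the analysis at null infinity [9] determine the leading term at large distance. Raclariu and Xiong [10] recently showed, in Maxwell theory and in outline for Einstein gravity, that in odd dimensions the time integral defining the memory must be taken before the limit of large distance.

The closest works to ours are those of Kilicarslan [11,13] and of Kilicarslan and Tekin [12]. In four dimensions they found the GR memory multiplied by $1-e^{-mr}$ in quadratic gravity and by $\mathrm{erf}(Mr/2)$ in IDG. In Fierz–Pauli theory they found a factor $e^{-mr}$. In each case the Green's function was taken to be the static potential times $\delta(t-r)$. However, for $r>0$,

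$$(\Box-m^2)\,\frac{e^{-mr}\delta(t-r)}{r}=\frac{2m\,e^{-mr}}{r}\,\delta'(t-r)\neq0 .$$

More generally, $V(r)\delta(t-r)$ is Lorentz invariant only if $V\propto 1/r$. The memory at finite distance in these theories therefore has to be derived anew.

We do this with the collision model of [6,11]. Our main results are the waveform (14) and the exact total memory (23). To our knowledge neither has been given before.

Several ingredients are known. The Bessel profile is a form of Sommerfeld's precursor [14], and the dispersion behind it is used to bound the graviton mass [15]. Acausal Green's functions of nonlocal theories were studied in [16,17]. Frolov and Zelnikov [18] showed for a monochromatic scalar emitter that nonlocal corrections decay faster than any power of $r$, and that odd form factors amplify high frequencies.

Section 2 derives the waveform in higher derivative gravity, and Section 3 extends it to IDG. Section 4 gives the total memory in both theories.

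## 2. Memory effect in higher derivative gravity

We use the mostly plus signature, set Newton's constant to one, and work to first order in $h_{ab}=g_{ab}-\eta_{ab}$. The action is

$$I=\frac1{16\pi}\int d^Dx\sqrt{-g}\,\Big[R+RF_1(\Box)R+R_{ab}F_2(\Box)R^{ab}+C_{abcd}F_3(\Box)C^{abcd}\Big]+I_{\rm matter}.\tag{1}$$

Its linearized field equations depend on two form factors $f_s=f_s(-\Box)$, one for each spin $s=2,0$, with $f_s(0)=1$ [3]:

$$f_2\,\mathcal G^L_{ab}+\frac{D-2}{2(D-1)}\,\frac{f_2-f_0}{\Box}\,(\eta_{ab}\Box-\partial_a\partial_b)R^L=8\pi T_{ab}.\tag{2}$$

For quadratic gravity, $R+\alpha R^2+\beta R_{ab}^2$, one has $f_s(z)=1+z/m_s^2$, with $m_2^{-2}=-\beta$ and $m_0^{-2}=[4(D-1)\alpha+D\beta]/(D-2)$.

Let $G_s$ be the Fourier transform of $1/[k^2f_s(k^2)]$, with real poles passed by the retarded prescription. Let $V_s(r)$ be the static potential, that is, the spatial Fourier transform of $1/[\mathbf k^2f_s(\mathbf k^2)]$. We denote their GR versions by $G_R$ and $V_R$. For a conserved source, the retarded solution is, up to gauge,

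$$h_{ab}=16\pi\Big[G_2*\Big(T_{ab}-\frac{\eta_{ab}T}{D-1}\Big)-\frac{\eta_{ab}\,G_0*T}{(D-1)(D-2)}\Big].\tag{3}$$

To check this, write it as

$$h_{ab}=16\pi\, G_2*\Big(T_{ab}-\frac{\eta_{ab}T}{D-2}\Big)+\eta_{ab}\varphi,\qquad \varphi=\frac{16\pi\,(G_2-G_0)*T}{(D-1)(D-2)}.$$

The first part is in de Donder gauge and has $\mathcal G^L_{ab}=8\pi f_2^{-1}T_{ab}$. The second has $\mathcal G^L_{ab}=\frac{D-2}{2}(\eta_{ab}\Box-\partial_a\partial_b)\varphi$. Together they give $R^L=-\frac{16\pi}{D-2}f_0^{-1}T$, and (2) follows by substitution.

The source consists of particles with masses $\mu_A>0$ and velocities $u_A=(\gamma_A,\mathbf u_A)=\gamma_A(1,\mathbf v_A)$ that meet at the origin. Outgoing particles have $\epsilon_A=1$ and $I_A=[0,\infty)$. Incoming ones have $\epsilon_A=-1$ and $I_A=(-\infty,0]$. Thus

$$T_{ab}=\sum_A\mu_Au_{Aa}u_{Ab}\int_{I_A}d\tau\,\delta^D(x-u_A\tau),\qquad \sum_A\epsilon_A\mu_Au_A=0.\tag{4}$$

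Equation (3) becomes

$$h_{ab}=16\pi\sum_A\mu_A\Big[\Big(u_{Aa}u_{Ab}+\frac{\eta_{ab}}{D-1}\Big)\psi_{2,A}+\frac{\eta_{ab}\,\psi_{0,A}}{(D-1)(D-2)}\Big],\qquad \psi_{s,A}=\int_{I_A}d\tau\,G_s(x-u_A\tau).\tag{5}$$

The $\tau$ integrals are defined with a smooth cutoff at $|\tau|\sim\Lambda$, which is then removed. The separation $\xi^i+\delta\xi^i$ of two test masses at $\mathbf x=r\mathbf n$ obeys

$$\partial_t^2\,\delta\xi_i=-E_{ij}\xi^j,\qquad E_{ij}=\tfrac12\big(\partial_t\partial_ih_{0j}+\partial_t\partial_jh_{0i}-\partial_i\partial_jh_{00}-\partial_t^2h_{ij}\big).\tag{6}$$

Now take $D=2n+4$, and put $U=t-r$ and $\sigma=t^2-r^2=U(2r+U)$. In four dimensions the retarded Klein–Gordon function is $\frac1{2\pi}\Theta(t)\,\partial_\sigma[\Theta(\sigma)J_0(m\sqrt\sigma)]$. The operator $\pi^{-1}\partial_\sigma$ raises the dimension by two. For $f(z)=\prod_k(1+z/m_k^2)$ with distinct positive masses, partial fractions therefore give

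$$G=\frac{j^{(n+1)}(\sigma)}{2\pi^{n+1}}\qquad(t>0),\tag{7}$$

where

$$j(\sigma)=\Theta(\sigma)\Big[1-\sum_kc_kJ_0(m_k\sqrt\sigma)\Big],\qquad c_k=\prod_{l\ne k}\frac{m_l^2}{m_l^2-m_k^2}.\tag{8}$$

The static potential is a sum of Coulomb and Yukawa potentials, so

$$|V^{(l)}(\rho)|\le C\rho^{3-D-l},\qquad l=0,1,2.\tag{9}$$

The derivation below uses only (7), (9) and the boundedness of $j$. It will therefore also apply in Section 3.

Fix one particle and one spin, and drop their labels. Put $w=-u\cdot x$ and $\rho^2=w^2-\sigma$, so that $\rho$ is the distance from the particle in its rest frame. On the light cone, $w=\rho=r\gamma(1-\mathbf n\cdot\mathbf v)>0$. Hence there are $\varepsilon,c>0$, depending only on the velocities, such that $t,w,\rho\ge cr$ in the region $|U|\le\varepsilon r$. We work in this region.

For an incoming particle, change variables to $\sigma'=-(x-u\tau)^2=(w-\tau)^2-\rho^2$. This gives

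$$\psi^{\rm in}=\frac1{4\pi^{n+1}}\int_\sigma^\infty\frac{j^{(n+1)}(\sigma')\,d\sigma'}{\sqrt{\rho^2+\sigma'}} .$$

The two half-lines together form a uniformly moving source, so $\psi^{\rm out}=V(\rho)-\psi^{\rm in}$. Integrate by parts $n+1$ times. Since $j$ is bounded, the terms from the cutoff are $O(\Lambda^{-2n-1})$ and disappear. With $b_l=\Gamma(l+\frac12)/\Gamma(\frac12)$, we obtain the exact expression

$$\psi=\frac{\epsilon}{4\pi^{n+1}}\Big[\sum_{l=0}^n\frac{b_l\,j^{(n-l)}(\sigma)}{w^{2l+1}}-b_{n+1}\int_\sigma^\infty\frac{j(\sigma')\,d\sigma'}{(\rho^2+\sigma')^{n+3/2}}\Big]+\frac{1+\epsilon}{2}V(\rho).\tag{10}$$

Differentiate twice, using $\partial_a\sigma=-2x_a$. The terms that still contain the integral are $O(r^{1-D})$, because $j$ is bounded and $\rho^2+\sigma'\ge w^2$. The terms containing $V$ are $O(r^{1-D})$ by (9). Therefore

$$\partial_a\partial_b\psi=\sum_{l=0}^{n+2}C_{l,ab}(x)\,j^{(l)}(\sigma)+O(r^{1-D}),\qquad C_{n+2,ab}=\frac{\epsilon\,x_ax_b}{\pi^{n+1}w}.$$

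Here $C_{l,ab}$ is smooth and homogeneous of degree $1-D+2l$.

Next substitute $j^{(l)}(\sigma)=[(2t)^{-1}\partial_t]^l\,j(\sigma)$ and move the time derivatives to the left with the Leibniz rule:

$$\partial_a\partial_b\psi=\sum_{l=0}^{n+2}\partial_t^{\,l}\big[\tilde C_{l,ab}\,j(\sigma)\big]+O(r^{1-D}),\qquad \tilde C_{n+2,ab}=\frac{\epsilon\,x_ax_b}{4\pi w\,t^2(2\pi t)^n}.\tag{11}$$

Now $\tilde C_{l,ab}$ is homogeneous of degree $1-D+l$, and every bracket is a bounded function of $t$.

Write the $l$-th term as $\partial_t^{n+2}$ of the $(n+2-l)$-fold integral of its bracket, taken from $t=r$. That integral is $O\big(r^{-n-1}(|U|/r)^{n+2-l}\big)$. The remainder in (11) is treated like the term $l=0$. In the leading term use $x^a=rK^a+O(|U|)$, where $K^a=(1,\mathbf n)$. We find

$$\partial_a\partial_b\psi=\partial_U^{n+2}\Big[\frac{\epsilon\,K_aK_b\,j(\sigma)}{4\pi r\,(2\pi r)^n\,(-u\cdot K)}+O\Big(\frac{|U|}{r^{n+2}}\Big)\Big].\tag{12}$$

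It remains to do the tensor algebra. Let $q_{ab}$ be the projector onto the spatial directions orthogonal to $\mathbf n$, and define

$$S_{ab}=\sum_A\frac{\epsilon_A\mu_A\,u_{Aa}u_{Ab}}{-u_A\cdot K},\qquad S=\eta^{ab}S_{ab},\qquad \Delta_{ij}=2\Big(q_i^aq_j^bS_{ab}-\frac{S\,q_{ij}}{D-2}\Big).\tag{13}$$

Momentum conservation gives $K^aS_{ab}=0$, and hence $q^{ab}S_{ab}=S$. So $\Delta_{ij}$ is the usual transverse traceless memory tensor of [6,11].

By (12), the leading part of $-2E_{ij}$ is obtained by contracting the polarizations in (5) with $e_i^ae_j^b$, where $e_i^a=\delta_i^a+n_i\delta^a_0=q_i^a+n_iK^a$. These vectors satisfy

$$e_i^ae_j^b\eta_{ab}=q_{ij},\qquad e_i^ae_j^bS_{ab}=\tfrac12\Delta_{ij}+\frac{S\,q_{ij}}{D-2}.$$

Inserting this in (6) gives our first result. *For every $r>0$ and $|U|\le\varepsilon r$, the geodesic deviation equation is solved by*

$$\boxed{\ \delta\xi_i=\frac{2\pi}{(2\pi r)^{n+1}}\,\partial_U^{\,n}\Big[j_2(\sigma)\,\Delta_{ij}+\frac{2\,[\,j_2(\sigma)-j_0(\sigma)]}{(D-1)(D-2)}\,S\,q_{ij}+\mathcal R_{ij}\Big]\xi^j,\qquad |\mathcal R_{ij}|\le C\,\frac{|U|}{r}.\ }\tag{14}$$

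Any other solution differs from this one by an affine function of $U$, which fixes the initial conditions. The constant $C$ depends only on $D$, the particles, $\sup|j_s|$ and the constants in (9). The last two are unchanged by a rescaling $f_s(z)\to f_s(\lambda_sz)$. In quadratic gravity the bound is thus uniform in $m_2$ and $m_0$.

For four-dimensional quadratic gravity, and test masses at relative rest just before the front arrives, (14) reads

$$\delta\xi_i=\frac{\Theta(U)}{r}\Big\{\big[1-J_0(m_2\sqrt\sigma)\big]\Delta_{ij}+\tfrac13\big[J_0(m_0\sqrt\sigma)-J_0(m_2\sqrt\sigma)\big]S\,q_{ij}\Big\}\xi^j+O\Big(\frac{|U||\xi|}{r^2}\Big).\tag{15}$$

For $m_sr\gg1$ this differs from the result of [11,12] in three ways.

1. The memory is not a step. It rises from zero over a time of order $1/(m_2^2r)$, overshoots by about 40%, and then oscillates about the full GR value.
2. At fixed $U>0$, the deviation from GR has an envelope proportional to $r^{-5/4}$. It is not exponentially small.
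3. There is a transverse breathing transient if $S\neq0$ and $m_0\ne m_2$.

The same derivation covers linearized Fierz–Pauli theory. There $h_{ab}=16\pi G_m*(T_{ab}-\frac13\eta_{ab}T)$, where $G_m$ is the retarded Klein–Gordon function, plus a gradient term that drops out of (6). Setting $j_2=\Theta(\sigma)J_0(m\sqrt\sigma)$ and $j_0=0$ gives

$$\delta\xi_i=\frac{\Theta(U)}{r}\,J_0(m\sqrt\sigma)\,\big(\Delta_{ij}+\tfrac13S\,q_{ij}\big)\xi^j+O\Big(\frac{|U||\xi|}{r^2}\Big).\tag{16}$$

The memory arrives unattenuated, and its first zero is at $U\simeq2.9/(m^2r)$. For $m=10^{-29}$ eV and $r=400$ Mpc this is about $10^4$ years. For these values the formula of [12] would give a suppression by $e^{-mr}$ with $mr\simeq 600$.

## 3. Memory effect in IDG

The standard IDG form factors are $f(z)=\exp[(z/M^2)^N]$. Even and odd $N$ behave differently.

Suppose first that $1/f$ is an even Schwartz function, as it is for even $N$. Then

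$$\frac1{f(z)}=2\int_0^\infty g(b)\cos(bz)\,db,\qquad \int_0^\infty g(b)\,db=\frac12,$$

with $g$ rapidly decreasing. The Fourier transform of $G-G_R$ is $F(k^2)$, where

$$F(z)=\frac{1/f(z)-1}{z}=-2\int_0^\infty db\,g(b)\int_0^bda\,\sin(az).\tag{17}$$

For $a>0$, the Fresnel integral in $D=2n+4$ dimensions gives

$$\int\frac{d^Dk}{(2\pi)^D}\,e^{ik\cdot x-iak^2}=\frac{e^{-i\sigma/4a}}{4\pi a\,(4\pi ia)^{n+1}}=\frac{1}{4\pi^{n+2}a}\,\partial_\sigma^{n+1}e^{-i\sigma/4a}.$$

Take the imaginary part, insert it in (17), and use

$$\int_0^b\frac{da}{a}\,\sin\frac{\sigma}{4a}=\frac\pi2\,\mathrm{sgn}\,\sigma-\mathrm{Si}\Big(\frac{\sigma}{4b}\Big).$$

To justify the exchange of integrals, restrict them to $a>\delta$. As $\delta\to0$, the truncated $F$ converges uniformly. The truncated functions of $\sigma$ converge boundedly, because the sine integral $\mathrm{Si}$ is bounded. Both sides therefore converge as distributions for $x\ne0$.

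Adding $G_R$, which corresponds to $j=\Theta(\sigma)$, we recover (7) with the bounded profile

$$j(\sigma)=\frac14+\frac12\,\Theta(\sigma)+\frac1\pi\int_0^\infty db\,g(b)\,\mathrm{Si}\Big(\frac{\sigma}{4b}\Big).\tag{18}$$

The potential $V$ is the Coulomb potential convolved with a Schwartz function, so (9) also holds. Hence the waveform (14) applies. In four dimensions with $f_2=f_0$ it becomes

$$\delta\xi_i=\frac{j(\sigma)}{r}\,\Delta_{ij}\xi^j+O\Big(\frac{|U||\xi|}{r^2}\Big).\tag{19}$$

Dominated convergence in (18) gives

$$j(-\infty)=0,\qquad j(0^-)=\tfrac14,\qquad j(0^+)=\tfrac34,\qquad j(+\infty)=1 .$$

For $Mr\gg1$, the full GR memory is therefore reached within $|U|\ll r$. *One quarter accumulates before the light front, one half arrives as a jump, and one quarter accumulates afterwards.* These fractions are the same for all form factors in this class. The scale $M$ fixes only the duration, which is of order $1/(M^2r)$. In particular, nonlocality does not remove the shock.

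Now let $f_2=f_0$ with $N$ odd. This includes the case $N=1$ of [11,13]. In this case *a nontrivial collision has no solution that is a tempered distribution*. Indeed, for timelike $k$, equation (2) requires

$$\widehat{\mathcal G}^L_{ab}(k)=-8\pi i\,e^{(|k^2|/M^2)^N}\sum_A\frac{\epsilon_A\mu_Au_{Aa}u_{Ab}}{k\cdot u_A}.$$

Distinct velocities give distinct poles. The sum thus vanishes identically only if the same total mass enters and leaves with each velocity. Otherwise, on some open cone of strictly timelike momenta, one component of the sum has a fixed sign and modulus at least $c/|k|$. Pairing with translates of a fixed positive bump function then gives exponential growth, which is impossible for a tempered distribution.

This is the gravitational counterpart of the amplification found in [17,18]. The memory is nevertheless well defined in these theories, as we show next.

## 4. Total memory at finite distance

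When $r$ is comparable to $1/m_s$ or $1/M$, the wave cannot be separated from the tidal field of the moving particles. We therefore integrate (6) over all time at fixed $\mathbf x$.

Let $D\ge4$ be even or odd. We assume only that, for some $\Omega>0$, each $1/f_s$ is smooth on $[-\Omega^2,\infty)$ and satisfies there

$$|(1/f_s)^{(l)}(z)|\le C_l\,(1+|z|)^{-l}\qquad\text{for all } l.\tag{20}$$

This includes $\exp[(z/M^2)^N]$ for every $N\geq 1$. It also includes every polynomial without zeros on $[0,\infty)$, with the frequency integral taken along the real axis when there are complex masses.

We further assume that all $\mathbf v_A\ne0$, and that $\mathbf x$ lies on none of the tracks $\{\mathbf u_A\tau:\tau\in I_A\}$.

Let $\chi(t)$ be an even Schwartz function of unit integral whose Fourier transform is supported in $(-\Omega,\Omega)$. A superscript $\chi$ denotes fields whose source has been convolved in time with $\chi$. The smeared source is still conserved, and the fields exist for odd $N$ as well. Where the unsmeared field exists, $\chi$ can equally be read as the response of a detector of finite bandwidth. The answer will not depend on $\chi$.

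We claim that, for each particle and spin, the derivatives of order $l$ of $\psi^\chi$ are $O(|t|^{3-D-l})$ at fixed $\mathbf x$, and that

$$\int dt\,\partial_i\psi^\chi=\int_Id\tau\,\partial_iV(\mathbf x-\mathbf u\tau),\qquad \int dt\,t\,\partial_i\partial_j\psi^\chi=\int_Id\tau\,\gamma\tau\,\partial_i\partial_jV(\mathbf x-\mathbf u\tau).\tag{21}$$

To prove this, split $G^\chi=\chi*G_R+L$, where $\hat L=\hat\chi(\omega)F(\mathbf k^2-\omega^2)$ and $F(z)=(1/f(z)-1)/z$.

*The short-range part.* By (20), $\hat L$ is smooth and has compact support in $\omega$. Each $\mathbf k$-derivative improves its decay by one power of $|\mathbf k|$. Integration by parts in the Fourier integral then shows that $L$ is smooth for $\mathbf x\neq0$. It also shows that, for $|\mathbf x|$ bounded away from zero, all derivatives of $L$ decay faster than any power of $|t|+|\mathbf x|$.

Since $\hat L$ is even in $\omega$ and $\hat\chi(0)=1$,

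$$\int dt\,L=V-V_R,\qquad\int dt\,t\,L=0 .$$

Along the track, $|\mathbf x-\mathbf u\tau|\ge d\,(1+|\tau|)$ for some $d>0$. So the contribution of $L$ to $\psi^\chi$ decays rapidly in $t$, and Fubini's theorem gives (21) for this part, with $V-V_R$ in place of $V$.

*The Einstein part.* The field $\psi_R=\int_Id\tau\,G_R(x-u\tau)$ is homogeneous of degree $3-D$. It is smooth away from the worldline and from the future light cone of the origin, because a timelike line crosses light cones transversally. Since $\mathbf v\ne0$, it is smooth near the points $(\pm1,\mathbf 0)$. Homogeneity then gives the claimed decay, uniformly for bounded $\mathbf x$.

It follows that $P_i=\int dt\,\partial_i\psi_R$ and $N_{ij}=\int dt\,t\,\partial_i\partial_j\psi_R$ are distributions on all of $\mathbb R^{D-1}$, both homogeneous of degree $3-D$. Integrating the wave equation over time yields

$$-\nabla^2P_i=\partial_i\int_Id\tau\,\delta^{D-1}(\mathbf x-\mathbf u\tau),\qquad-\nabla^2N_{ij}=\partial_i\partial_j\int_Id\tau\,\gamma\tau\,\delta^{D-1}(\mathbf x-\mathbf u\tau).$$

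The right-hand sides of (21), with $V=V_R$, converge for $D\ge4$. They obey the same equations and have the same degree. The differences are harmonic everywhere, hence smooth, and homogeneous of negative degree. They therefore vanish.

Finally, convolution with $\chi$ preserves the decay and these moments, since $\int\chi\,dt=1$ and $\int t\chi\,dt=0$. This proves (21).

In particular, $(1+|t|)E^\chi_{ij}$ is integrable. For test masses at relative rest in the remote past,

$$\delta\xi_i(t)=-\int_{-\infty}^tdt'\,(t-t')E^\chi_{ij}(t')\,\xi^j=\big(\mathcal V_{ij}\,t+\mathcal M_{ij}+o(1)\big)\xi^j\qquad(t\to\infty).\tag{22}$$

Here $\mathcal V_{ij}=-\int E^\chi_{ij}\,dt$ is the velocity memory. The tensor $\mathcal M_{ij}=\int tE^\chi_{ij}\,dt$ is the displacement memory, referred to the time of the collision. Integrating (6) by parts gives

$$\mathcal V_{ij}=\tfrac12\int dt\,\partial_i\partial_jh^\chi_{00},\qquad\mathcal M_{ij}=-\tfrac12\int dt\,\big(\partial_ih^\chi_{0j}+\partial_jh^\chi_{0i}+t\,\partial_i\partial_jh^\chi_{00}\big).$$

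Inserting (5) and (21), we arrive at our second result. *Under the assumptions of this section, the total memory is exactly*

$$\boxed{\begin{aligned}\mathcal V_{ij}&=8\pi\sum_A\mu_A\int_{I_A}d\tau\;\partial_i\partial_j\Phi_A,\\ \mathcal M_{ij}&=8\pi\sum_A\mu_A\gamma_A\int_{I_A}d\tau\,\big(u_{Ai}\,\partial_jV_2+u_{Aj}\,\partial_iV_2-\tau\,\partial_i\partial_j\Phi_A\big),\end{aligned}}\tag{23}$$

*where all potentials are evaluated at $\mathbf x-\mathbf u_A\tau$, and*

$$\Phi_A=\Big(\gamma_A^2-\frac1{D-1}\Big)V_2-\frac{V_0}{(D-1)(D-2)} .$$

Thus the two static potentials determine the total memory completely, even for relativistic collisions.

The proof also controls large distances. For a fixed direction off the tracks, $|\mathbf x-\mathbf u_A\tau|\ge d\,(r+|\tau|)$. The decay of $L$ then gives, for every $p$,

$$\sup_t\big|E^\chi_{ij}-E^{\chi,\rm GR}_{ij}\big|+\big|\mathcal V_{ij}-\mathcal V^{\rm GR}_{ij}\big|+\big|\mathcal M_{ij}-\mathcal M^{\rm GR}_{ij}\big|=O(r^{-p}).\tag{24}$$

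The band-limited signal and the total memory therefore agree with GR to all orders in $1/r$, including the Coulombic order in $D>4$. This is consistent with (15), whose oscillations have frequency $m_s\sqrt{r/2U}$ and leave any fixed band as $r\to\infty$.

The integrals in (23) can be evaluated when $\mathbf n$ is orthogonal to all the velocities. An example is a two-body collision viewed along the normal to the scattering plane, in the centre-of-mass frame.

Put $\ell=|\mathbf u|\tau$, $R=\sqrt{r^2+\ell^2}$, $\mathcal D=R^{-1}d/dR$ and $\hat{\mathbf v}=\mathbf v/v$. The components transverse to $\mathbf n$ are

$$\partial_iV=-\ell\,\hat v_i\,\mathcal DV,\qquad\partial_i\partial_jV=q_{ij}\,\mathcal DV+\ell^2\hat v_i\hat v_j\,\mathcal D^2V .$$

Since $\ell\,\mathcal D=d/d\ell$, integration over the half-line gives

$$\int\ell\,\mathcal DV\,d\ell=-\epsilon V(r),\qquad\int\ell^3\,\mathcal D^2V\,d\ell=2\epsilon V(r),\qquad\int\ell^2\,\mathcal D^2V\,d\ell=-\int\mathcal DV\,d\ell .$$

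Now write $\Phi_A=|\mathbf u_A|^2V_2-\Phi_N/8\pi$. By (5), $\Phi_N$ is the Newtonian potential of a unit mass in the modified theory. The terms of $\mathcal M_{ij}$ that contain $V_2$ alone add up to $8\pi V_2(r)\,q_{ij}\sum_A\epsilon_A\mu_A\gamma_A$, which vanishes by energy conservation. In every dimension, the transverse part is therefore

$$\mathcal M^\perp_{ij}=\Phi_N(r)\sum_A\frac{\epsilon_A\mu_A}{\gamma_Av_A^2}\,\big(2\hat v_{Ai}\hat v_{Aj}-q_{ij}\big).\tag{25}$$

In four dimensions, define $Q_s=-4\pi r^2\int_0^\infty\mathcal DV_s\,d\ell$. Then

$$\mathcal V^\perp_{ij}=-\frac2{r^2}\sum_A\frac{\mu_A}{\gamma_Av_A}\Big[\big(\gamma_A^2-\tfrac13\big)Q_2-\tfrac16Q_0\Big]\big(q_{ij}-\hat v_{Ai}\hat v_{Aj}\big).\tag{26}$$

The known static potentials [1,3] give the following values.

| Theory | $-r\,\Phi_N$ | $Q_s$ |
|---|---|---|
| GR | $1$ | $1$ |
| Quadratic gravity | $1-\frac43e^{-m_2r}+\frac13e^{-m_0r}$ | $1-m_sr\,K_1(m_sr)$ |
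| IDG, $f_2=f_0=e^{z/M^2}$ | $\mathrm{erf}(Mr/2)$ | $1-e^{-M^2r^2/4}$ |

The error function of [11,13] does appear, but in the total memory, which includes the tides and is not $\Delta_{ij}/r$. For elastic scattering of equal masses, for instance, (25) gives $\mathcal M^\perp_{ij}=\Phi_N\Delta_{ij}/(\gamma^2v^4)$. The factor $1-e^{-m_2r}$ appears only when $m_0=m_2$.

As $r\to0$, $\mathcal M^\perp_{ij}$ stays finite in both modified theories. The velocity memory $\mathcal V^\perp_{ij}$ stays finite in IDG. In quadratic gravity it generically diverges logarithmically, since $Q_s\simeq-\frac12m_s^2r^2\ln(m_sr)$.

## 5. Results and conclusions

We have obtained the memory of a particle collision in higher derivative gravity and IDG from the Green's functions of the field equations. Near the light cone the form factors enter through the profiles $j_s(t^2-r^2)$, as in (14). In the four-dimensional wave zone they change how the memory builds up, while its final value is that of GR. A graviton mass makes the memory fade in time and does not attenuate it on arrival.

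The total displacement and velocity memory are given exactly by (23), at any distance and in any dimension $D\geq4$. This formula applies even to odd IDG form factors, for which the sharp collision has no tempered solution. At large distance it agrees with GR to all orders in $1/r$.

These results concern the linearized theory with massive point sources. The waveform (14) is restricted to even dimensions. The total memory (23) requires that no particle is at rest relative to the detector or passes through it. We have not treated nonlinear memory, or Vainshtein screening in massive gravity.
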